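\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\ket#1{|#1\rangle}
\def\avg#1{\langle #1\rangle}
\def\eps{\varepsilon}
\def\nb{\bar n}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Quantum-pumped graph states and carrier-envelope phase measurement\\ at the Heisenberg limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the graph states of a broadband parametric amplifier whose pump comb is quantized and depleted. For any number of modes, we prove that a coherent pump of $\nb\gg1$ photons squeezes the self-referenced carrier-envelope phase of the whole comb to an uncertainty of order $1/\nb$. We then show that a phase-modulated amplifier, read out by a single on-off detector, comes arbitrarily close to the Heisenberg limit $\Delta\varphi=1/\nb$ itself, prefactor included. Finally, we derive the ultimate limit in the presence of optical loss and show that it is attained with two crystals and two photon counters.
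\end{abstract}
\maketitle

\paragraph{Introduction.}
A multimode squeezing Hamiltonian can be drawn as a graph, with a vertex for each field mode and an edge for each parametric interaction \cite{menicucci,pfister}. The resonances of an optical cavity supply many vertices, and large entangled states have been produced in this way \cite{roslund,chen}. These resonances also form a frequency comb, whose carrier-envelope phase (CEP) is measured by self-referencing, i.e.\ by comparing the high-frequency end of the spectrum with the second harmonic of the low-frequency end \cite{telle,jones}. In this article, the CEP is the phase that such a measurement returns. If line $j$ has phase $\varphi_j=\varphi+j\tau$, it is $\varphi=\varphi_j+\varphi_k-\varphi_{j+k}$, from which the pulse timing $\tau$ drops out. The resource that we count is the total number $\nb$ of pump photons.

Pfister showed that the complete graph with self-loops, realized by a synchronously pumped optical parametric amplifier (OPA), squeezes the sum of the signal phases \cite{pfister} (see also Ref.~\cite{valcarcel}). He took the pump to be classical and left open whether the CEP of a comb that includes the pump can be squeezed. Later quantum theories of comb metrology, such as Ref.~\cite{shin}, rest on linearized fluctuations. With a single quantized pump mode, the squeezed quadrature variance is known to stop at order $\nb^{-1/2}$ \cite{crouch,kinsler}. Fl\'orez {\em et al.} nonetheless found numerically that two depleted nondegenerate OPAs in series resolve a phase of about $1.81/\nb$ \cite{florez}, and Wadood {\em et al.} recently found the same scaling, also numerically, for the degenerate OPA \cite{wadood}. Xing and Ralph obtained the depletion dynamics of three modes by resumming the perturbation series \cite{xing}. In this paper, we answer Pfister's question by proving the $1/\nb$ scaling for any number of modes. We then go from the scaling to the optimum: laser light, three-wave mixing, and photon counting suffice to attain the exact quantum limit on the CEP, both with and without loss. To our knowledge, neither limit had been shown to be attainable from a coherent pump of which every photon is counted.

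\paragraph{Graph states with quantum edges.}
We consider $N$ signal modes $a_j$ at frequencies $(j_0+j)\Omega$, $1\le j\le N$, and $2N-1$ pump modes $b_l$ at frequencies $(2j_0+l)\Omega$, $2\le l\le 2N$. As in Ref.~\cite{pfister}, all interactions are phasematched and equally strong. Unless stated otherwise, the signal starts in vacuum and the pump in the coherent state of amplitudes $w_l/\eps$, where $\eps=\nb^{-1/2}$ and $w$ is a real unit vector. We call this state $\psi_0$. Let $\Lambda$ be the operator norm of the matrix $(w_{j+k})$, and define
\begin{equation}
G(\beta)_{jk}=\beta_{j+k}/\Lambda,\qquad G=G(w).
\end{equation}
With $\hbar=1$ and time in units of the inverse initial gain rate, the Hamiltonian is
\begin{equation}
H=i(V-V^\dagger),\qquad V=\frac\eps2\sum_{j,k}G(b)_{jk}\,a_j^\dagger a_k^\dagger .
\label{H}
\end{equation}
Each edge of the graph now carries a pump operator, and $G$ is the mean initial adjacency matrix. A flat pump gives $G_{jk}=1/N$, the graph of Ref.~\cite{pfister}.

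Let $N_a$ and $N_b$ be the photon numbers of the two bands and $n=N_a/2$ the number of pairs. The operator $M=n+N_b$ is conserved. Its eigenspaces have finite dimension, so the evolution is well defined. A CEP shift adds the same phase to every line,
\begin{equation}
U_\varphi=e^{i\varphi(N_a+N_b)}=e^{i\varphi M}e^{i\varphi n},
\label{U}
\end{equation}
and multiplies $V$ by $e^{-i\varphi}$. With $C=V+V^\dagger$, we get
\begin{equation}
U_\varphi^\dagger HU_\varphi=H\cos\varphi+C\sin\varphi,\qquad \frac{dn}{dt}=C.
\label{rot}
\end{equation}
The Hamiltonian is therefore itself the $f$--$2f$ beat observable, and its noise is a constant of the motion. In $\psi_0$ we have $\avg H=0$ and $\avg{H^2}=\|V\psi_0\|^2=\|G\|_F^2/2$, where $\|G\|_F^2=\sum G_{jk}^2$. The CEP noise, defined as usual by the noise of the observable over its slope \cite{gessner}, is then exactly
\begin{equation}
\Delta\varphi_H=\frac{\Delta H}{|\avg C|}=\frac{\|G\|_F}{\sqrt2\,|d\avg n/dt|}
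\label{exact}
\end{equation}
for all $t$, $N$, and $\nb$. The squeezing of the CEP is thus set by the rate of downconversion alone. It remains to find how large this rate can be, and what it should be compared with.

\paragraph{Quantum limits of self-referencing.}
We call a measurement self-referenced if it commutes with $M$. This covers every apparatus made of interactions such as Eq.~(\ref{H}), linear optics within each band, and photon counters, with no external phase reference \cite{jarzyna}. We write $\Delta\varphi={\cal F}^{-1/2}$ for the Cram\'er-Rao uncertainty per run, ${\cal F}$ being the Fisher information. For a phase generated by ${\cal G}$, any measurement obeys ${\cal F}\le4\Var{\cal G}$ \cite{braunstein}. By Eq.~(\ref{U}), a self-referenced one cannot distinguish $U_\varphi$ from the shift generated by ${\cal G}=n-M/2$. Since $|{\cal G}|\le M/2$, all states obey the Heisenberg limit
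\begin{equation}
\Delta\varphi^2\ge1/\avg{M^2},
\label{HL}
\end{equation}
where $\avg{M^2}=\nb^2+\nb$ for a coherent pump.

Suppose now that each mode reaches the measurement through a beam splitter of transmission $\eta<1$, and let primes denote the transmitted photons. Following the method of Ref.~\cite{escher}, we may add to the generator any function of the lost photon numbers, as well as any multiple of $M'$. With $\gamma=\sqrt2-1$, we choose
\begin{equation}
{\cal G}=\frac{(1-\gamma)(N_a'-\eta N_a)/2-\gamma(N_b'-\eta N_b)}{1-\eta},
\end{equation}
which is $n'-\gamma M'$ plus such a function. Given $N_a$ and $N_b$, the numbers $N_a'$ and $N_b'$ are independent and binomial. As $(1-\gamma)^2=2\gamma^2$, we find $\avg{{\cal G}^2}=\gamma^2\eta\avg M/(1-\eta)$, so that all states obey
\begin{equation}
\Delta\varphi^2\ge\frac{1-\eta}{\eta}\,\frac{\sigma}{\avg M},\qquad \sigma=\frac1{4\gamma^2}=\frac{3+2\sqrt2}4 .
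\label{LL}
\end{equation}
For coherent light, ${\cal G}=n'-\gamma M'$ has variance $\gamma^2\eta\avg M$, which gives the shot-noise limit $\Delta\varphi^2\ge\sigma/(\eta\avg M)$.

\paragraph{Evolution into the depleted regime.}
We now solve the dynamics for $\nb\to\infty$ at fixed $N$. The letters $K$, $K'$, $K_k$ denote constants independent of $\nb$ and $t$, whose values may change from one use to the next. The classical equations for $\alpha=\eps a$ and $\beta=\eps b$ are
\begin{equation}
\dot\alpha=G(\beta)\alpha^*,\qquad \dot\beta=-\frac{\alpha*\alpha}{2\Lambda},
\label{cl}
\end{equation}
where $(\alpha*\alpha)_l=\sum_{j+k=l}\alpha_j\alpha_k$. We denote their flow by $\Phi_t$, and the classical counterparts of $\eps^2n$, $\eps^2M$, $\eps^2C$, $\eps^2H$ by $f$, $m$, $c$, $h$. Thus $f=|\alpha|^2/2$ is the converted fraction of the pump, $m=f+|\beta|^2$ is conserved, and $c+ih=\alpha\cdot G(\beta^*)\alpha$.

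In the real coordinates $z=(\alpha,\beta-w)$, Eq.~(\ref{cl}) reads $\dot z=Lz+Q(z)$. Here $L$ is symmetric with largest eigenvalue 1, and $Q$ is quadratic, with $|Q(z)|\le K|z|$$^2$ and $\|DQ(z)\|\le2K|z|$. Let $\Pi$ be the orthogonal projector on the eigenspace of eigenvalue 1. The corresponding operators are commuting quadratures $X=(X_1,\dots,X_r)$ of the most amplified supermodes, with unit vacuum variance, so that $\Pi z$ stands for $\eps X/2$.

We first show that, uniformly on bounded sets,
\begin{equation}
\Psi_s(v)\equiv\Phi_s(e^{-s}v)\to Z(\Pi v)\qquad(s\to\infty),
\label{Z}
\end{equation}
for a continuous map $Z$. If $|v|<1/4K$, Gronwall's inequality gives $|\Phi_t(e^{-s}v)|\le2|v|e^{t-s}$ for $0\le t\le s$, and then $\|D\Phi_s(e^{-s}v)\|\le e^{s+1}$. All the $\Psi_s$ therefore have Lipschitz constant $e$ on this ball. For $\xi=\Pi\xi$ in the ball, $\partial_s\Psi_s(\xi)=D\Phi_s\,Q(e^{-s}\xi)$ has norm at most $eK|\xi|^2e^{-s}$, so $\Psi_s(\xi)$ has a limit $Z(\xi)$. For other $v$ in the ball, we write $\Psi_s(v)=\Psi_{s-t}(e^{s-t}\Phi_t(e^{-s}v))$. The last argument tends to $e^{(L-1)t}v$ as $s\to\infty$, and this tends to $\Pi v$ as $t\to\infty$. Larger $v$ are reached through $\Psi_s(v)=\Phi_t\Psi_{s-t}(e^{-t}v)$. This proves Eq.~(\ref{Z}). The map $Z$ takes its values on the compact surface $m=1$, and the same estimates give
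\begin{equation}
\Phi_tZ(\xi)=Z(e^t\xi),\qquad |Z(\xi)-\xi|\le K'|\xi|^2,
\label{Zprop}
\end{equation}
where $K'$ depends only on $K$.

We can now state the quantum result. Write $b=w/\eps+\tilde b$, and let $\psi$ be any fixed state of the modes $(a,\tilde b)$ whose photon-number moments are all finite; $\psi_0$ is the vacuum of these modes. Let $W$ be the evolution during the time
\begin{equation}
t_g=\ln(2g\sqrt{\nb}),\qquad g>0\ \text{fixed},
\label{tg}
\end{equation}
followed by any fixed finite sequence of CEP shifts and interaction intervals, and let $\Phi$ be the classical map of that sequence. {\em Then, for every polynomial $P$ in the scaled mode operators and their adjoints, in any ordering,}
\begin{equation}
\lim_{\nb\to\infty}\avg{\psi|W^\dagger PW|\psi}=\avg{\psi|P\big(\Phi(Z(gX))\big)|\psi}.
\label{main}
\end{equation}
The field thus lies on a classical orbit, at a position set by the initial quantum noise. This picture is familiar from superradiance \cite{degiorgio} and from wave packets at hyperbolic points \cite{paul,schubert}. Because $t_g$ diverges, Eq.~(\ref{main}) does not follow from the finite-time classical limit, and we prove it in three steps.

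(i) {\em Finite times.} This step is standard \cite{hepp,ammari}. The moments of $\eps^2M$ are conserved and tend to 1. The Husimi distributions of $(\alpha,\beta)$ therefore have bounded moments at all times. Any sequence of them has a weakly convergent subsequence, whose limit is supported on $m=1$ and gives the limit of every $\avg P$, since orderings differ by $O(\eps^2)$. The Heisenberg equation of $P$ is the classical one up to $O(\eps^2)$. By the Arzel\`a-Ascoli theorem, we can extract limits $\mu_t$ over a whole finite time interval. They obey the Liouville equation when tested on polynomials, hence on all $C^1$ functions. Testing on $P\circ\Phi_{t'-t}$ shows that $\mu_{t'}$ is the image of $\mu_t$ under $\Phi_{t'-t}$. CEP shifts rotate the Husimi distribution exactly. By Eq.~(\ref{Zprop}), it is now enough to treat $g=1$ with no subsequent sequence.

(ii) {\em Growth of the fluctuations.} Let ${\cal N}=N_a+N_{\tilde b}+N+2$, and let $p_\nu$ be the probability that ${\cal N}=\nu$. We split $V=V_2+\eps V_3$, where $V_2=\frac12\sum_i\lambda_i\tilde a_i^{\dagger2}$ in the eigenmodes $\tilde a_i$ of $G$, with $|\lambda_i|\le1$, and $V_3=\frac12a^\dagger\cdot G(\tilde b)a^\dagger$. The operator $V_2$ raises $\nu$ by 2, and the Cauchy-Schwarz inequality gives $|\avg{\chi'|V_2|\chi}|^2\le\frac14\avg{N_a}_{\chi'}\avg{N_a+N}_\chi$ for unit vectors. Its norm on the eigenspace $\nu$ is thus at most $\nu/2$. The operator $V_3$ raises $\nu$ by 1, with norm at most $K\nu^{3/2}$. For increasing $F$, the derivative $d\avg{F({\cal N})}/dt=2\,\mathrm{Re}\avg{[F,V]}$ is then at most
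\begin{multline}
\sum_\nu\Big\{\nu\,[F(\nu+2)-F(\nu)]\sqrt{p_\nu p_{\nu+2}}\\
+2K\eps\nu^{3/2}[F(\nu+1)-F(\nu)]\sqrt{p_\nu p_{\nu+1}}\Big\}.
\end{multline}
We take $F=\rho^k$, where
\begin{equation}
\rho(\nu)=\frac{\nu}{(1+K\eps\sqrt\nu)^2},\qquad \nu(1+K\eps\sqrt\nu)\rho'=\rho .
\end{equation}
Uniformly in $\eps$, $F'$ changes by a factor $1+O(1/\nu)$ when $\nu$ changes by at most 2. Using $2\sqrt{pp'}\le p+p'$ and $\rho\le\nu$, we obtain
\begin{equation}
\frac{d}{dt}\avg{\rho^k}\le2k\avg{\rho^k}+K_k\avg{\rho^{k-1}},
\end{equation}
whence $\avg{\rho^k}\le K_ke^{2kt}$ by induction. The moments of $\eps^2{\cal N}$ are bounded at all times by step (i), so that
\begin{equation}
\avg{{\cal N}^2}\le\avg{\rho^4}^{1/2}\avg{(1+K\eps\sqrt{\cal N})^8}^{1/2}\le K'e^{4t}.
\label{mom}
\end{equation}
The constant depends on $\psi$ only through finitely many moments.

(iii) {\em Matching.} The amplified quadratures obey $\dot X=X+\eps Y$, with $Y$ quadratic in $(a,\tilde b)$. Integrating and using Eq.~(\ref{mom}) gives $\|(e^{-t}X(t)-X)\psi\|\le K\eps e^t$. The same holds for the displaced states $e^{ik\cdot X}\psi$, uniformly for bounded $k$. The identity
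\begin{equation}
e^{iO'}-e^{iO}=i\int_0^1e^{i(1-\theta)O'}(O'-O)\,e^{i\theta O}d\theta
\end{equation}
then shows that the characteristic functions of $e^{-t}X(t)$ and $X$ differ by $O(\eps e^t)$ at each $k$. Let $\mu$ be any subsequential limit at time $t_1=\ln(2/\eps)$. By step (i), the same subsequence converges at time $t_1-s$, and $\mu$ is the law of $\Psi_s(v)$, where $v=e^sz$ and $z$ is drawn from this earlier limit. By Eq.~(\ref{mom}), the mean of $|v|^2$ is bounded independently of $s$. The characteristic function of $\Pi v$ is the limit of that of $e^{-t}X(t)$ at $t=t_1-s$, because the Husimi smoothing vanishes with $\eps$. It thus differs from that of $X$ by $O(e^{-s})$. Letting $s\to\infty$ in Eq.~(\ref{Z}), we find that $\mu$ is the law of $Z(X)$. This holds for every subsequence, which proves Eq.~(\ref{main}).

Note that the proof applies to any real coupling coefficients that are symmetric in $j,k$. For the three-mode nondegenerate OPA ($r=2$), the orbit found in Eq.~(\ref{orbit}) below gives the mean pump amplitude $\int_0^\infty e^{-v}(1-y)/(1+y)\,dv$, with $y=ve^{2t}/16\nb$. This is the leading profile of Ref.~\cite{xing}.

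\paragraph{A CEP squeezer: the depleted broadband OPA.}
Let $\E$ denote the average over the vacuum distribution of $X$. Equations (\ref{exact}) and (\ref{main}) give, at time $t_g$,
\begin{equation}
\lim_{\nb\to\infty}\nb\,\Delta\varphi_H=\frac{\|G\|_F}{\sqrt2\,|\E\,c(Z(gX))|}.
\label{sq}
\end{equation}
By Eq.~(\ref{Zprop}), $\E\,c=rg^2+O(g^3)$, which is positive for small $g$. {\em Every pump spectrum $w$ therefore squeezes the CEP to order $1/\nb$.} Moreover, $\|G(\beta)\|\le\sqrt N|\beta|/\Lambda$ and $|\alpha*\alpha|\le\sqrt N|\alpha|^2$, so for $r=1$ the $O(g^3)$ term has a bound that depends only on $N/\Lambda^2$. The flat pump has $r=1$, $\|G\|_F=1$, and $N/\Lambda^2<2$. For the graph of Ref.~\cite{pfister}, a single value of $g$ thus bounds Eq.~(\ref{sq}) by a constant independent of $N$.

One pump spectrum makes the constants explicit. Let $u$ be a real unit vector that maximizes $|u*u|$, and take $w=u*u/|u*u|$. This ``matched'' pump is the second harmonic of the pulse that doubles most efficiently. For any real unit vector $v$,
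\begin{equation}
\Big|\sum_{j,k}w_{j+k}v_jv_k\Big|=|w\cdot(v*v)|\le|u*u|.
\end{equation}
Equality requires $v*v=\pm u*u$, i.e.\ $v=\pm u$, since convolution is multiplication of real polynomials. Hence $\Lambda=|u*u|$, $Gu=u$, and $r=1$. A flat trial vector gives $\Lambda^2\ge(2N^2+1)/3N$, while $\sum_{j,k}w_{j+k}^2\le N$, so that $1\le\|G\|_F^2\le3/2$.

The plane $\alpha=Au$, $\beta=Bw$, with $A,B$ complex, is invariant under CEP shifts and under Eq.~(\ref{cl}). For every $N$, the equations on it are those of two-mode doubling \cite{armstrong}, $\dot A=BA^*$ and $\dot B=-A^2/2$. The orbit $Z(\xi)$ is
\begin{equation}
A=\frac\xi{1+y},\qquad B=\frac{1-y}{1+y},\qquad y=\frac{\xi^2}8,
\label{orbit}
\end{equation}
on which $f=4y/(1+y)^2$ and $c=8y(1-y)/(1+y)^3$. We set $y=qX^2$, with $q=g^2/8$, and $I_k=\E(1+y)^{-k}$. Then $I_0=1$, $I_1=\sqrt{\pi/2q}\,e^{1/2q}\,\mathrm{erfc}(1/\sqrt{2q})$, and integration by parts gives
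\begin{equation}
2kI_{k+1}=(I_{k-1}-I_k)/q+(2k-1)I_k .
\label{rec}
\end{equation}
At $g=\sqrt2$, we have $I_1\simeq0.842738$ and $\E\,c=56-66I_1\simeq0.379$. The limit of $\nb\,\Delta\varphi_H$ thus lies between 1.86 and 2.29, whatever the number of comb lines.

\paragraph{CEP detection: the time-reversed OPA.}
The heterodyne method of Ref.~\cite{pfister} needs a local oscillator, i.e.\ an external phase reference. We use instead the time-reversal readout of Refs.~\cite{yurke,macri,florez}. By Eq.~(\ref{rot}), a CEP shift of $\pi$ changes the sign of $H$, so $W^\dagger$ can be built from the same elements as $W$, taken in reverse order. We apply $W$, the unknown shift $U_\varphi$, and $W^\dagger$, and record only whether the signal band contains any photon. The apparatus commutes with $M$ and with time translations. It is therefore insensitive to the optical phase and to the arrival time of the pump.

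Let $\varphi=\vartheta/\nb$, and let $f$ now denote the random variable $f(\Phi(Z(gX)))\in[0,1]$. By Eq.~(\ref{main}), the moments of $\eps^2n$ converge to those of $f$, and hence so does its distribution. The expectation value of $W^\dagger e^{i\vartheta\eps^2n}W$ thus tends to that of $e^{i\vartheta f}$ for every admissible $\psi$. By polarization and density, these operators converge weakly. Since they and their limit are unitary, they converge strongly. The factor $e^{i\varphi M}$ of Eq.~(\ref{U}) does not affect the detector. Projecting on the signal vacuum, we find that the probability of no click obeys
\begin{equation}
\lim_{\nb\to\infty}P_0=\big|\E\,e^{i\vartheta f}\big|^2.
\label{fringe}
\end{equation}
The derivative $\partial_\vartheta P_0$ converges as well, because $|\partial_\vartheta^2P_0|\le4\avg{(\eps^2n)^2}$ is bounded. The Fisher information of the detector is
\begin{equation}
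{\cal F}=\nb^2\frac{(\partial_\vartheta P_0)^2}{P_0(1-P_0)},
\label{FI}
\end{equation}
so the limit of ${\cal F}/\nb^2$ tends to $4\Var f$ as $\vartheta\to0$. This is also the limit of the general bound $4\Var n/\nb^2$, and the on-off detector is optimal.

For a single OPA with the flat pump, Eq.~(\ref{Zprop}) gives $\Var f=g^4/2+O(g^5)$ uniformly in $N$, so the $1/\nb$ scaling is observable. For the matched pump at $g=2$, Eq.~(\ref{rec}) gives $\E f=6I_1-4$ and $\E f^2=(46-59I_1)/3$, with $I_1\simeq0.757872$. Then $\Var f\simeq0.1290$ and
\begin{equation}
\Delta\varphi\simeq1.39/\nb\qquad\text{for every }N.
\label{139}
\end{equation}
The case $N=1$ is the degenerate OPA simulated in Ref.~\cite{wadood}.

\paragraph{Reaching the Heisenberg limit: the phase-modulated OPA.}
Equation (\ref{139}) falls short of Eq.~(\ref{HL}) because the conversion $f$ is spread over $[0,1]$. The limit requires $f=0$ or $f=1$ with equal probabilities, i.e.\ a superposition of an untouched pump and a fully converted one. We now show that it can be approached by cutting the crystal into segments separated by CEP shifts, or equivalently by shifts of its poling pattern. {\em For the matched pump and any $\delta>0$, there is a finite sequence for which}
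\begin{equation}
\lim_{\nb\to\infty}\nb\,\Delta\varphi\le1+\delta .
\label{sat}
\end{equation}
{\em It depends on $\nb$ only through the duration (\ref{tg}) of its first segment, and it does not depend on $N$.} Related phase-space constructions give fast GHZ states of collective spins \cite{micheli,yin}. Here, the only control is the common phase of all the edges of the graph.

By Eq.~(\ref{main}), the problem is classical. On the invariant plane, $c+ih=A^2B^*$, and the point $(f,c,h)$ moves on the compact three-wave surface \cite{luther}
\begin{equation}
c^2+h^2=R(f)\equiv4f^2(1-f),\qquad0\le f\le1.
\end{equation}
The motion is generated by the Poisson brackets
\begin{equation}
\{f,h\}=c,\qquad\{c,f\}=h,\qquad\{c,h\}=R'(f)/2.
\end{equation}
A crystal segment is the flow of $h$ and a CEP shift is the flow of $f$. Both can be run in either direction. By the Lie-Trotter and group-commutator product formulas \cite{amr}, finite sequences then approximate, uniformly on the surface, the flow of any function in the Lie algebra generated by $f$ and $h$ (cf.\ Ref.~\cite{lloyd}). This algebra contains $c$. If it contains $f^k$, it contains $f^{k-1}c=\{f^k,h\}/k$ and $f^{k-1}h=\{c,f^k\}/k$, and therefore also
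\begin{multline}
\{f^{k-1}c,h\}+\{c,f^{k-1}h\}=(f^{k-1}R)'\\
=4(k+1)f^k-4(k+2)f^{k+1}.
\end{multline}
By induction, it contains every power of $f$. We can thus approximate any twist $c+ih\to e^{i\Theta(f)}(c+ih)$ with polynomial $\Theta$. Such a twist is represented by $A\to e^{i\Theta(f)/2}A$. When $f$ has no atoms, polynomials in turn approximate any bounded piecewise continuous $\Theta$ almost surely.

The sequence has three stages. The first is an amplification with small $g$, which leaves $A=gX+O(g^3)$ and $B=1+O(g^2)$ at each fixed $X$. The second is the twist
\begin{equation}
\Theta=\begin{cases}2\arccos(gx_0/|A|),&|A|>gx_0,\\ \pi,&|A|\le gx_0,\end{cases}
\end{equation}
where $|A|=\sqrt{2f}$ and $x_0$ is the median of $|X|$. It sets the amplified component $\mathrm{Re}\,A$ to $\pm gx_0$ in the first case and to zero in the second. Hence, as $g\to0$, $z/g$ tends to a vector $v$ with $\Pi v=\pm x_0$ if $|X|>x_0$, and $\Pi v=0$ if $|X|<x_0$. The third stage is an amplification during the time $\ln(\sqrt8/gx_0)$. By Eqs.~(\ref{Z}) and (\ref{Zprop}), the final point tends to $Z(\pm\sqrt8)$ in the first case and to $Z(0)$ in the second. By Eq.~(\ref{orbit}), these points have $f=1$ and $f=0$, and each case has probability $1/2$.

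We first choose $g$ small, and then a finite sequence that approximates the twist. The law of $f$ is then as close as we wish to an equal mixture of 0 and 1. The fringe (\ref{fringe}) and its derivative accordingly approach those of
\begin{equation}
P_0=\cos^2(\nb\varphi/2),
\end{equation}
for which Eq.~(\ref{FI}) gives ${\cal F}=\nb^2$ at every $0<\nb\varphi<\pi$. This proves Eq.~(\ref{sat}). By Eq.~(\ref{HL}), no processing that conserves $M$ can do better with the same pump.

\paragraph{CEP detection with loss: two OPAs in quadrature.}
Equation (\ref{LL}) rules out the $1/\nb$ scaling once $1-\eta\gg1/\nb$. In that regime, a simpler setup is optimal. We seed the matched OPA by taking as input the coherent state centered on the rising branch of the orbit (\ref{orbit}), at a small fixed conversion $f_0$. The count $\nb=\avg M$ now includes the seed. All interaction times are finite. In the frame displaced along the classical trajectory, the Hamiltonian is quadratic up to a cubic term of order $\eps$. By Duhamel's formula, the linearized evolution is then exact up to $O(\eps)$ in norm \cite{hepp}. For $\varphi=O(\eps)$, the estimates below are asymptotically normal, and $\Delta\varphi^2$ denotes their asymptotic variance.

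In a coherent state centered on the orbit, the linearized $h$ has variance $\eps^2D(f)$, where Hamilton's equations give
\begin{equation}
D(f)=|\dot A|^2+|\dot B|^2=2f-f^2.
\end{equation}
Since $h$ is conserved, its variance is still $\eps^2D(f_0)$ when the conversion has reached $f$. Loss multiplies the mean field by $\sqrt\eta$, hence the gradient of $h$ by $\eta$, and mixes in vacuum noise. The variance becomes $\eps^2\eta^2[\eta D(f_0)+(1-\eta)D(f)]$, and the slope $\partial_\varphi h$ becomes $\eta^{3/2}\sqrt{R(f)}$. A measurement of the linearized $h$ therefore yields
\begin{equation}
\nb\,\Delta\varphi^2=\frac{D(f_0)}{R(f)}+\frac{1-\eta}\eta\,\frac{2-f}{4f(1-f)}.
\end{equation}
At $f=2-\sqrt2$, the last fraction equals $\sigma$, and
\begin{equation}
\nb\,\Delta\varphi^2=\frac{1-\eta}\eta\,\sigma+O(f_0).
\label{lossy}
\end{equation}
{\em The bound (\ref{LL}) is thus attained as $f_0\to0$, for every $N$ and $\eta$.} The variance is below the shot-noise limit by the factor $1-\eta$.

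It remains to measure $h$. We shift the CEP by $\pi/2$, send the comb through a second crystal, and count the photons in each band. As Eq.~(\ref{cl}) is homogeneous, the attenuation only rescales time, and we may set $m=1$. The shift maps a point with $h=0$ and $f=f_{\rm in}$ to a turning point, $c=0$, of the motion $\dot f^2=R(f)-R(f_{\rm in})$. Now $R$ has its maximum at $2/3$, and $f_{\rm in}=2-\sqrt2<2/3$. After half a period, $f$ therefore reaches the other turning point $f_+\in(2/3,1)$, where $R(f_+)=R(f_{\rm in})$. The derivative $\partial f(t)/\partial f_{\rm in}$ equals 1 at $t=0$. At the half period, where $\dot f=0$, it equals $R'(f_{\rm in})/R'(f_+)<0$. It vanishes at some intermediate time, which we take as the length of the second crystal.

Before the shift $c\ne0$, so $(m,f,h)$ are local coordinates on the invariant plane, up to the rotation generated by $m$, which leaves $f_{\rm out}$ unchanged. Our choice of length then gives
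\begin{equation}
df_{\rm out}=k_1\,dm+k_2\,dh .
\label{read}
\end{equation}
Here $k_2\ne0$, since $df$ and $dm$ are independent at the output, where $0<f<1$. Fluctuations orthogonal to the plane do not change $f$, $m$, or $h$ to first order. They also remain orthogonal to it, because the linearized flow is symplectic and preserves the plane. Equation (\ref{read}) thus holds for all $3N-1$ modes, and the combination $n-k_1M$ of the two counts achieves Eq.~(\ref{lossy}).

In conclusion, we have shown that a quantized pump comb does squeeze the self-referenced carrier-envelope phase, because the $f$--$2f$ beat observable is conserved while its slope grows with the downconversion rate. For any number of lines, a single OPA resolves $1.39/\nb$, a phase-modulated OPA approaches the Heisenberg limit $1/\nb$, and a seeded OPA attains the ultimate limit set by loss. These statements concern local phase estimation as $\nb\to\infty$ at fixed $N$, with dispersionless, lossless crystals and ideal detectors. We have bounded neither the rate of convergence nor the number of segments needed in Eq.~(\ref{sat}). Finding short modulation sequences, and including dispersion, are the natural next steps toward an experiment.

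\begin{thebibliography}{99}
\bibitem{menicucci} N. C. Menicucci, S. T. Flammia, H. Zaidi, and O. Pfister, Phys. Rev. A {\bf 76}, 010302(R) (2007).
\bibitem{pfister} O. Pfister, {\em Graph states and carrier-envelope phase squeezing}, arXiv preprint (January 2007).
\bibitem{roslund} J. Roslund, R. Medeiros de Ara\'ujo, S. Jiang, C. Fabre, and N. Treps, Nat. Photonics {\bf 8}, 109 (2014).
\bibitem{chen} M. Chen, N. C. Menicucci, and O. Pfister, Phys. Rev. Lett. {\bf 112}, 120505 (2014).
\bibitem{telle} H. R. Telle {\em et al.}, Appl. Phys. B {\bf 69}, 327 (1999).
\bibitem{jones} D. J. Jones {\em et al.}, Science {\bf 288}, 635 (2000).
\bibitem{valcarcel} G. J. de Valc\'arcel, G. Patera, N. Treps, and C. Fabre, Phys. Rev. A {\bf 74}, 061801(R) (2006).
\bibitem{shin} D.-C. Shin, E. Ng, M.-G. Suh, and V. Sudhir, arXiv:2605.16702.
\bibitem{crouch} D. D. Crouch and S. L. Braunstein, Phys. Rev. A {\bf 38}, 4696 (1988).
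\bibitem{kinsler} P. Kinsler, M. Fern\'ee, and P. D. Drummond, Phys. Rev. A {\bf 48}, 3310 (1993).
\bibitem{florez} J. Fl\'orez, E. Giese, D. Curic, L. Giner, R. W. Boyd, and J. S. Lundeen, New J. Phys. {\bf 20}, 123022 (2018); arXiv:1808.06136.
\bibitem{wadood} S. A. Wadood, L. Bello, T. Ilias, and J. W. Fleischer, arXiv:2611.03943.
\bibitem{xing} W. Xing and T. C. Ralph, arXiv:2610.39387.
\bibitem{gessner} M. Gessner, A. Smerzi, and L. Pezz\`e, Phys. Rev. Lett. {\bf 122}, 090503 (2019).
\bibitem{jarzyna} M. Jarzyna and R. Demkowicz-Dobrza\'nski, Phys. Rev. A {\bf 85}, 011801(R) (2012).
\bibitem{braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
\bibitem{escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. {\bf 7}, 406 (2011).
\bibitem{degiorgio} V. Degiorgio, Opt. Commun. {\bf 2}, 362 (1971).
\bibitem{paul} T. Paul, arXiv:0901.2992.
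\bibitem{schubert} R. Schubert, R. O. Vallejos, and F. Toscano, J. Phys. A {\bf 45}, 215307 (2012).
\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{ammari} Z. Ammari and F. Nier, Ann. Henri Poincar\'e {\bf 9}, 1503 (2008).
\bibitem{armstrong} J. A. Armstrong, N. Bloembergen, J. Ducuing, and P. S. Pershan, Phys. Rev. {\bf 127}, 1918 (1962).
\bibitem{yurke} B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A {\bf 33}, 4033 (1986).
\bibitem{macri} T. Macr\`i, A. Smerzi, and L. Pezz\`e, Phys. Rev. A {\bf 94}, 010102(R) (2016).
\bibitem{micheli} A. Micheli, D. Jaksch, J. I. Cirac, and P. Zoller, Phys. Rev. A {\bf 67}, 013607 (2003).
\bibitem{yin} C. Yin, Phys. Rev. Lett. {\bf 134}, 130604 (2025).
\bibitem{luther} G. G. Luther, M. S. Alber, J. E. Marsden, and J. M. Robbins, J. Opt. Soc. Am. B {\bf 17}, 932 (2000).
\bibitem{amr} R. Abraham, J. E. Marsden, and T. Ratiu, {\em Manifolds, Tensor Analysis, and Applications}, 2nd ed. (Springer, New York, 1988), Chap.~4. For smooth vector fields with flows $\Phi_t$ and $\Phi'_t$ that preserve a compact set, $(\Phi_{t/k}\Phi'_{t/k})^k$ and $(\Phi'_{-s}\Phi_{-s}\Phi'_s\Phi_s)^k$, with $s=\sqrt{t/k}$, converge uniformly on that set, as $k\to\infty$, to the time-$t$ flows of their sum and of their Lie bracket, respectively.
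\bibitem{lloyd} S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. {\bf 82}, 1784 (1999).
\end{thebibliography}

\end{document}
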